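# Concurrent logit dynamics: universal in general, a small external field in coordination games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logit dynamics on a local interaction game is reversible when one player revises at a time, and also when all players revise together. We study the rules in between. If each player revises independently with any fixed probability p∈(0,1), two-strategy games simulate arbitrary probabilistic automata networks at fixed noise. Consequently, stationary observables are PSPACE-hard to approximate, and there is a non-ergodic game on the line. Coordination games behave in the opposite way. On every graph and at every noise level, their stationary distribution lies between two Gibbs measures with shifted external field, and the shift is O(pΔ) for maximum degree Δ and small pΔ. We prove a similar dichotomy for stochastic stability under general selection rules.

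## 1. Introduction

In a *binary local interaction game*, or Ising model, players choose x_i∈{0,1}. The potential, and the gain to player i from playing 1 rather than 0, are

$$\Phi(x)=\sum_{i<j}J_{ij}x_ix_j-\sum_i\theta_ix_i,\qquad h_i(x)=\sum_{j\ne i}J_{ij}x_j-\theta_i,$$

where J is symmetric. It is a *coordination game* if all J_ij≥0.

At each step a *selection rule* draws a set of players. Each selected player independently plays 1 with probability g_i(x)=1/(1+e^{−βh_i(x)}), where x is the old profile. In the *p-logit dynamics* players are selected independently with probability p. Throughout, 0<p<1, q=1−p and β>0. A rule is *regular* if every singleton has positive probability. A profile is *stochastically stable* if its stationary probability does not vanish as β→∞.

### Previous results

With one revision per step, the stationary distribution is the Gibbs measure μ∝e^{βΦ} [4]. Auletta, Ferraioli, Pasquale, Penna and Persiano [3] proved that the chain is also reversible when everyone revises, and gave a formula for its stationary distribution. They asked what happens under other selection rules. The best results I know in this direction are the following.

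- **Vanishing noise.** Simultaneous revision need not select potential maximizers [1]. It does so when p vanishes with the noise [12], and in *symmetric* binary supermodular games [2].
- **Fixed noise.** Bias bounds for the related Hogwild sampler assume Dobrushin's high-temperature condition [6,7]. On Z^d, the uniqueness regime of the ferromagnet survives sufficiently small non-reversible perturbations [5].
- **No noise.** Symmetric threshold networks can be universal under specially designed deterministic schedules [9,17]. With large weights they can simulate convergent computations [15].

In our setting the schedule is random, the noise is permanent and the starting state is arbitrary.

### New results

A *network* has a countable set of nodes. Node v has an input set In(v) and a rule f_v:{0,1}^{In(v)}×{0,1}→{0,1}, whose last argument is a fresh coin. The degree of a node counts both its inputs and the nodes it feeds. Write 𝓕_u for the history up to time u.

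**Theorem 1 (universality).** Fix p, β and Δ. For every ε∈(0,1/2) there are T=O(log²(1/ε)) and M such that every network of degree at most Δ has a binary game of the following kind.

The game has one *cell* of at most M players per node. Different cells interact only if their nodes are adjacent, and all J_ij and θ_i are integers bounded by M. The strategies in cell v determine a value y_v∈{0,1,⊥}. The p-logit dynamics can be realized together with i.i.d. Bernoulli(p) coins ξ_v(t) and events "v is bad at t" so that:

(a) If t≥T and v is not bad at t, then y_v(t)≠⊥. If also no input of v is ⊥ at time t−3, then
$$y_v(t)=f_v\big(y_{\mathrm{In}(v)}(t-3),\,\xi_v(t-3)\big).$$

(b) For distinct nodes v_1,…,v_k and any times t_1,…,t_k≥u+T,
$$\Pr(v_j\text{ is bad at }t_j\text{ for all }j\mid \xi,\mathcal F_u)\le\varepsilon^k.$$

(c) Every binary vector y(0) is encoded by a starting profile from which (a), and (b) with u=0, hold at all times ≥3.

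**Theorem 2 (observables).** For all p and β there is c>0 such that the following problem is PSPACE-hard, even for bounded degree and bounded integer payoffs. Given a binary game and a set of players, approximate within ±c the stationary expected fraction of that set playing 1 under the p-logit dynamics.

For one revision per step and for p=1, the known formulas and approximate counting [18] solve this problem in BPP^NP. So unless PSPACE=BPP^NP, no 0<p<1 admits a formula π(x)∝Σ_y w(x,y) like that of [3], with w≥0 efficiently computable and y of polynomial length.

**Theorem 3 (the line).** For all p and β there is a translation-invariant binary game on Z×{1,…,M′}, with interactions only within a column and between adjacent columns, whose p-logit dynamics is not ergodic.

Sequential dynamics for finite-range Ising models on the line is ergodic at every temperature [11].

Let μ_s(x)∝exp(βΦ(x)+sΣ_i x_i), and let ⪯ denote stochastic domination.

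**Theorem 4 (coordination games).** For a finite coordination game put
$$a=\frac pq\max_i\sum_{j\neq i}\big(1-e^{-\beta J_{ij}}\big),\qquad s=ae^a.$$
The stationary distribution π of the p-logit dynamics satisfies μ_{−s} ⪯ π ⪯ μ_s.

For maximum degree Δ we have a≤pΔ/q, whatever the temperature, the couplings and the number of players.

**Theorem 5 (equilibrium selection).**

(a) In a coordination game under any regular rule, every stochastically stable profile lies between the least and the greatest maximizer of Φ.

(b) For each number of players fix any regular rule that sometimes selects players 1 and 2 together. Deciding whether a given profile of a binary game is stochastically stable is PSPACE-hard.

The games in Theorems 1–3 depend on p and β, and their constants are very large.

## 2. Proof of Theorem 1

A large anti-coordinating clique overshoots whenever its density drops below equilibrium, because a fraction p of it switches on at once. Its density then decays geometrically, so it acts as a clock. The clock enables gates in turn. When a gate is next enabled, the gates it feeds have decayed, so symmetric couplings act in one direction only. Clocks in different cells need not be synchronized. The idea of driving a symmetric network with a clock goes back at least to Orponen [15].

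### 2.1 The game

Put γ=p²/4 and κ=p−2γ, so that pq=κ−2γ. Let N≥4 be a period chosen below. For each *slot* s∈Z_N, cell v contains these groups of players:

- a clock C_s and a coin Z_s;
- readers R_{w,j,s}, for w∈In(v) and j∈Z_N;
- minterms M_{b,c,s}, for b∈{0,1}^{In(v)} and c∈{0,1};
- an output O_s.

Readers, minterms and outputs are *gates*. A coin is a single player. All other groups are *ordinary* and have m players. Let z(a) be the fraction of group a playing 1.

Each group a has a field H_a=Σ_b W_ab z(b)−θ_a, specified by the table. Here O^w_j is an output of cell w.

| group | clock term | data term |
|---|---|---|
| C_0 | Λ_0(θ−z(C_0)) | |
| C_s, s≠0 | Λ_s(z(C_{s−1})−κ) | |
| Z_s | Λ(z(C_{s−1})−κ) | |
| R_{w,j,s} | Λ(z(C_{s−1})−p) | z(O^w_j)−κ |
| M_{b,c,s} | Λ(z(C_{s−1})−p) | p/2+(2c−1)(z(Z_{s−1})−c)+Σ_w(2b_w−1)(Σ_j z(R_{w,j,s−1})−pb_w) |
| O_s | Λ(z(C_{s−1})−p) | K(Σ_{f_v(b,c)=1} z(M_{b,c,s−1})−p/2) |

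To make W symmetric, whenever the row of a contains Wz(b) with b≠a, add Wz(a) to H_b. Call these added terms *feedback*.

Choose the constants as follows.

1. Let K=⌈2(ΔN+2)/p⌉.
2. Let Q=O(N), Q≥1, bound the total absolute value of the coefficients and constants in the data and feedback terms of any gate or coin. Let Λ=⌈2Q/(γq)⌉.
3. Put η=3q^{N−2}, θ=κq^{N−2}, ν=γq^N/2 and δ=pν.
4. Take N=Θ(log(1/ε)) large enough that
$$(\Lambda+Q)\eta<\gamma/2,\qquad Nq^{N-1}\le(\varepsilon/4)^2.\tag{1}$$
5. Choose positive integers Λ_{N−1},…,Λ_0, in that order, so that the feedback on C_s is always less than νΛ_s in absolute value.
6. Put T=3N². Choose m last.

For distinct players i∈a and j∈b set J_ij=W_ab, multiplied by m if one of them is a coin. Set θ_i=⌊mθ_a⌋ for ordinary players and θ_i=⌊m²θ_a⌋ for coins. Then h_i=mH_a+O(1) for ordinary players and h_i=m²H_a+O(1) for coins, as m→∞.

Set y_v=0 if all outputs of v have density at most κ−γ. Set y_v=1 if one has density at least κ+γ and the others at most κ−γ. Otherwise set y_v=⊥.

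Generate the selections as follows. The *current coin* of cell v at time t is Z_{s+1}, where C_s is its densest clock, with ties broken by index. In the step t→t+1 this coin is selected iff ξ_v(t)=1. Every other player i is selected iff its own independent Bernoulli(p) variable σ_i(t) equals 1. This is exactly the p-logit dynamics.

### 2.2 Bad events

Cell v has an *accident* at time t if one of the following holds.

1. Some ordinary group a has |mH_a|≤m^{1/4} at time t.
2. Some ordinary density at time t differs by more than δ/2 from its conditional mean given 𝓕_{t−1}.
3. In the step t−1→t, a selected coin with |H|≥1 fails to play its best response.

**Lemma 6.** Given ξ, 𝓕_{t−1} and the new strategies outside cell v, an accident has probability at most α_m, where α_m→0 as m→∞.

*Proof.* Type 2 is covered by Hoeffding's inequality, and type 3 by the logit formula.

For type 1, let C be the clock appearing in the clock term of a. For large m, the event forces z(C) to lie within 2ν of θ or κ if a is a clock, and within γq of p if a is a gate. Hence z(C)∈[λ,1−λ] for a constant λ>0. Given the new strategies of all other groups, the event also confines the integer mz(C) to at most 2m^{1/4}+1 values. It therefore suffices to show that each value in [λm,(1−λ)m] has probability O(m^{−1/2}).

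The players of C switch independently, with probabilities r_i≤p. Let c<λ/4 be a small positive constant.

If Σr_i≥cm, the new count has variance at least qcm. A sum of independent Bernoulli variables with variance V has point probabilities O(V^{−1/2}), which gives the claim.

Suppose Σr_i<cm. Players of C with the same old strategy have the same h_i, and the two values differ by at most Λ_0. So one of the two classes switches with probability at least p/(1+e^{βΛ_0/2}). For small enough c, that class has fewer than λm/2 members. Reaching [λm,(1−λ)m] then takes at least λm/2 switches, which is exponentially unlikely. ∎

Call v *stale* at t≥N+2 if one of its coins i has σ_i(u)=0 for all u∈[t−N−2,t−4]. This has probability at most Nq^{N−1}, independently across cells and independently of ξ. Call v *bad* at t if it is stale at t or has an accident in (t−T,t].

If k distinct nodes are bad, then at least half are stale or at least half have accidents. In the second case, fix those nodes and their accident times. At least k/(2Δ+2) of them are pairwise non-adjacent. Simultaneous accidents in non-adjacent cells are independent given the past and the new strategies in all other cells. So the probability in (b) is at most

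$$2^k(Nq^{N-1})^{k/2}+(T+1)^k\alpha_m^{k/(2\Delta+2)}.$$

By (1), this is at most ε^k for large m. This proves (b).

### 2.3 A cell without accidents

Say that an ordinary group a *fires* at time t if H_a>0 at time t−1. For large m, in the absence of accidents,

$$z_t(a)=qz_{t-1}(a)+p\,\mathbf 1[a\text{ fires at }t]\pm\delta.\tag{2}$$

On iterating (2), the errors add up to at most δ/p=ν.

**The clock C_0.** It fires at the next step if z≤θ−ν, and does not if z≥θ+ν. By (1), q^{2N}+ν≤θ−ν, so it fires within 2N+1 steps from any state.

Just before a firing, z≤θ+ν≤2θ. Hence k steps after the firing, if it has not fired again,

$$pq^k-\nu\le z\le pq^k+2\theta q^{k+1}+\nu.$$

For k≤N−2 the left side is at least θ+2γq^{N−2}−ν≥θ+ν. For k=N−1 the right side is at most θ−γq^{N−2}+ν≤θ−ν, because 2κq^N<γ. So C_0 fires exactly every N steps. Label its firing times as slot 0, and the following times as slots 1,…,N−1.

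**Densities.** Suppose an ordinary group has fired only in its own slot during the last N steps. By (2), its density is

- within η of p or of 0 in its own slot, according as it fired or not;
- at most pq+η in every other slot;
- at most η two steps before its own slot.

**The other groups.** Once these estimates apply to C_{s−1}, the difference z(C_{s−1})−κ is at least γ in slot s−1 and at most −γ otherwise. Since γ>ν, induction on s shows that C_s fires exactly in slot s.

The coin Z_s has H≥1 in slot s−1 and H≤−1 otherwise.

A gate of slot s has clock term below −Q except in slot s−1, when that term is within Λη of zero. So gates fire only in their own slots.

Each stage of this argument needs at most N+1 steps. If v is not bad at t, all the estimates therefore hold from time t−3 on, and those for clocks and coins hold from time t−N−2 on. In particular y_v(t)≠⊥.

**The computation.** Let t−3 be in slot s−1, and suppose no input is ⊥ at that time. By (1), all errors of size η together change a gate's field by less than γ/2.

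- The feedback on a reader of slot s comes from minterms of slot s+1, whose densities are at most η. So R_{w,j,s} fires at t−2 iff z_{t−3}(O^w_j)≥κ+γ. Exactly y_w(t−3) readers of w fire, whatever the phase of cell w.
- The coin Z_s was selected during the preceding N−1 steps, when its field was negative. So it is 0 at time t−3, and it equals ξ_v(t−3) at time t−2.
- The feedback on minterms of slot s+1 comes from O_{s+2}, whose density is at most η at time t−2. Up to the errors above, the data term is p/2 if (b,c) matches the inputs and the coin, and at most −p/2 otherwise. Exactly the matching minterm fires at t−1.
- Up to the same errors, the data term of O_{s+2} is then ±Kp/2, with sign given by f_v. Its feedback is at most ΔN≤Kp/2−2. So it fires at t iff f_v=1.

This proves (a).

For (c), start with all strategies 0, except for ⌊pm⌋ players of C_0 and, if y_v(0)=1, of O_0. Regard these groups as firing at time 0 after an all-zero past. The density estimates then hold from time 0, and all fields at time 0 are bounded away from zero. The argument above applies without a waiting period. ∎

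We record one more consequence of (2). Let o_v=Σ_s z(O_s). If v is not bad at t, then o_v(t)=qo_v(t−1)+py_v(t)±Nδ. In stationarity this gives

$$|\mathbb E\,o_v-\Pr(y_v=1)|\le\big(N\delta+(N+1)\varepsilon\big)/p,\tag{3}$$

which tends to 0 with ε.

## 3. Proof of Theorem 2

We use von Neumann's bundles, restored by expanders as in [16]. That alone does not control the stationary distribution, since the chain might spend most of its time with bundles undecided. We add weak random signals that remove undecided states without harming decided ones.

**The source problem.** Every PSPACE language reduces to the following problem. We are given a deterministic synchronous network with n nodes and fan-in and fan-out at most 2. From *every* initial state, a designated node is eventually constant and equal to the answer.

To see this, store a machine configuration, an answer bit, and a cyclic counter whose period exceeds the running time. When the counter is zero, record whether the configuration accepts and reload the initial configuration. Otherwise advance the machine. Implement this map by a layered circuit and identify its last layer with its first. The transient is shorter than 2^n steps.

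**Samplers.** Powers of explicit expanders give a constant d and, for every power of two w, a d-regular multigraph on [w] with this property. For every A⊆[w], at least 99% of the neighbour lists Γ(j) meet A in a fraction within 0.05 of |A|/w.

**The network.** Let k_0∈[4n,8n) be a power of two. Let k=2^Lk_0=Θ(n²), with a large enough constant. For each source node i create a *bundle* of k nodes and a *pyramid* with layers 0,…,L, where layer ℓ has 2^ℓk_0 nodes.

Layer 0 outputs its coins. Each node of layer ℓ+1 takes the majority over a list Γ(j) in layer ℓ, with each list used twice.

Node j of bundle i estimates each input i′ of i and applies the gate of i. The estimate is 1 iff the fraction of ones on the list Γ(j) of bundle i′ exceeds (1+c)/3, where c is the value of node j in the last layer of pyramid i′.

This network has bounded degree. Apply Theorem 1, and count ⊥ as 0 when computing fractions. Say that a node *errs* at t if it is bad at t or one of its inputs is bad at t−3. By (b), any r given nodes all err at t with probability at most (Δ+1)^rε^{r/(Δ+1)}. So for a small constant ε,

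$$\Pr(\text{more than 1\% of }w\text{ given nodes err at }t\mid\xi,\mathcal F_{t-T-3})\le2^{-w}.\tag{4}$$

Call this event a *failure* of that set of nodes. Call a bundle or layer *pure* if at least 90% of it agrees. Let 𝒢 be the set of profiles in which all bundles are pure.

**Pure states persist.** In 𝒢, at least 99% of the estimates of each bundle are correct, whatever the pyramids show. Unless a bundle fails, three steps later all bundles are pure and have performed one step of the source network.

**Every state can be purified.** Fix any starting profile. Let t_0≥T+3 be a constant multiple of 3, and put t_1=t_0+3L and τ=t_1+3. Define c*_i=1 if bundle i has density at most 1/2 at time t_1, and c*_i=0 otherwise.

Suppose the last layer of each pyramid i is at least 98% equal to c*_i at t_1. The threshold (1+c*_i)/3 is at least 1/6 from the density of bundle i, so at least 97% of the estimates of that bundle agree. Unless a bundle fails, at least 93% of each bundle agrees at time τ.

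Let ξ* be the layer-0 coins at time t_0−3. We claim that c* is independent of ξ*.

Give layer ℓ height ℓ, and give the bundles height L+1. In a cell of height ℓ, assign level 3ℓ to outputs, level 3ℓ−2 to readers of nodes of height ℓ−1, and level 3ℓ−1 to all other players. Every update uses only players whose levels differ from its own by at most 1. The variables ξ* enter at level −1 at time t_0−2. By time t_1 they affect no level above 3L+1. The outputs of the bundles have level 3L+3, which proves the claim.

For c∈{0,1}^n, let E_c be the event that, for every i, all coins of ξ* in pyramid i equal c_i. These events are disjoint, and each has probability at least ρ=min(p,q)^{nk_0}. On E_c, if no layer ℓ fails at time t_0+3ℓ, the last layer of pyramid i is at least 98% equal to c_i at t_1.

By (4), given E_c, the failures of layers and bundles just mentioned have total probability at most 3n2^{−k_0}. Therefore

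$$\Pr(X_\tau\in\mathcal G)\ge\rho\sum_c\big(\Pr(c^*=c)-3n2^{-k_0}\big)\ge\rho/2.$$

**Stationarity.** Over τ steps, the stationary flows into and out of 𝒢 are equal. Hence

$$\pi(\mathcal G^c)\,\rho/2\le\tau n2^{-k}.$$

By the choice of k, π(𝒢^c)=o(1). Now run the stationary chain for 3·2^n steps. With probability 1−o(1) it starts in 𝒢 and no bundle fails. So with stationary probability 1−o(1), the answer bundle is pure and correct.

Consider the output players of the cells in that bundle. By (3), their expected fraction of ones is at least 0.8/N if the answer is yes, and at most 0.2/N if it is no. Since N is constant, the theorem holds with additive error 1/(4N). ∎

## 4. Proof of Theorem 3

We use the following theorem of Gács [8]. Its noise hypothesis is also restated in [13].

> There are an alphabet Σ={0,1}^r, a radius-one cellular automaton G on Σ^Z, a map mem:Σ→{0,1}, configurations ζ^0 and ζ^1, and ε_0>0 with this property. Let a process (Y_k) start at ζ^b, and suppose that for all k and all finite S⊂Z,
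> $$\Pr\big(Y_{k+1}(x)\ne G(Y_k)(x)\ \ \forall x\in S\mid Y_0,\dots,Y_k\big)\le\varepsilon_0^{|S|}.\tag{5}$$
> Then Pr(mem(Y_k(x))=b)>2/3 for all x and k.

Theorem 1 does not give (5) directly, because an observed error may reveal a broken clock and so predict the next error. We hide this information under deliberate noise.

Put ε_1=(ε_0/9)^9, and choose ℓ with p^ℓ≤ε_1. Each site x∈Z gets a cycle of D=10T stages, each with r nodes. Stage 0 is stage D. Each stage copies the previous one, with two exceptions.

- Stage D/2 applies G to the previous stages of sites x−1, x and x+1.
- Stage D also reads ℓ+r extra nodes that output their coins. If the first ℓ all show 1, it overwrites its symbol with the last r.

The degree does not depend on ε. Apply Theorem 1, whose construction preserves translation invariance. Using part (c), start with ζ^b in stage D. Let Y_k be the content of stage D at time t_k=3Dk, reading ⊥ as 0.

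If Y_{k+1}(x)≠G(Y_k)(x), then one of three causes occurs at one of the sites x−1, x, x+1.

1. The coins order an overwrite for time t_{k+1}.
2. A node of a stage j with T/3≤j≤D is bad at t_k+3j, or an extra node is bad at t_{k+1}−3.
3. A node of a stage j with 0≤j<T/3 is bad at t_k+3j. For k=0 we omit j=0.

We show that, given Y_0,…,Y_k, each cause occurs at all of w specified sites with probability at most ε_1^w.

For causes 1 and 2, condition on 𝓕_{t_k}. The bounds are p^{ℓw} and ((rD+ℓ+r)ε)^w. For cause 3 with k=0, part (c) gives (rTε)^w.

For cause 3 with k≥1, condition on 𝓕_u, where u=t_k−T−3. This determines Y_0,…,Y_{k−1}. Let E_x be the event that cause 3 occurs at x. Information moves at most one cell per step. So given 𝓕_u, the pair (1_{E_x},Y_k(x)) depends only on the randomness of cells within distance 3T of stage D of site x. These sets of cells are disjoint for different x, so the pairs are conditionally independent.

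Put ρ=p^ℓ min(p,q)^r. Because of overwriting, every symbol a satisfies

$$\Pr(Y_k(x)=a\mid\mathcal F_u)\ge\rho-(\ell+3r)\varepsilon\ge\rho/2$$

for small ε. Also Pr(E_x|𝓕_u)≤rTε. By Bayes' rule, given 𝓕_u and Y_k, the events E_x are independent and each has probability at most 2rTε/ρ.

Since Tε→0 as ε→0, all three bounds are at most ε_1^w for small ε.

Finally, there are 9^{|S|} ways to assign a cause and a neighbouring site to each x∈S. In each assignment, some cause occurs at no fewer than |S|/9 distinct sites. This gives (5).

The local event mem(Y_k(0))=1 therefore has probability above 2/3 from one start and below 1/3 from the other, at every time t_k. So the dynamics is not ergodic. ∎

## 5. Proof of Theorem 4

Let P be the p-logit kernel. It is monotone, because each g_i is increasing. We show that μ_{−s}P ⪰ μ_{−s}. Iterating gives π ⪰ μ_{−s}, and exchanging the two strategies gives the upper bound.

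Put r=p/q and w_ij=1−e^{−βJ_ij}. Changing x_k from 1 to 0 multiplies g_j by a factor in [1−w_jk,1].

**A smaller step.** Number the players and modify the step as follows. A selected player j who currently plays 0 treats every selected player k>j as playing 0. Players who currently play 1 behave as before. The result is dominated by a step of P.

Let X∼μ_{−s}, and let Y be the result of the modified step. It suffices to prove that E f(Y)≥E f(X) for increasing f. Write

$$f(Y)-f(X)=\sum_i(Y_i-X_i)\big[f(Y_{<i},1,X_{>i})-f(Y_{<i},0,X_{>i})\big].$$

Fix i, values x for X_{−i}, and values y for Y_{<i}. Let x^b be x completed by x_i=b, and let

$$A_b=\{X=x^b,\ Y_{<i}=y,\ Y_i=1-b\}.$$

The bracket is nonnegative and is determined by x and y. So it is enough to prove Pr(A_0)≥Pr(A_1).

**Comparing the two events.** Both events require the selection of i and of the set D={j<i : x_j=1, y_j=0}. Let F={k≠i : x_k=1}∖D, and let U be the selected part of F. Then

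$$\Pr(A_b,U)=\mu_{-s}(x^b)\,p^{1+|D|+|U|}q^{|F\setminus U|}\prod_{j\in D}\big(1-g_j(x^b)\big)\prod_{j\in U,\,j<i}g_j(x^b)\cdot V(U)\,e_b(U).$$

Here e_1(U)=1−g_i(x), and e_0(U) is g_i evaluated with the coordinates of U above i set to 0.

The factor V(U) is a product over the players j<i with x_j=0. Its j-th factor is pĝ_j if y_j=1 and 1−pĝ_j if y_j=0, where ĝ_j is the modified probability. It does not depend on b, since these players treat i as playing 0.

The product over D is at least as large for b=0 as for b=1. Also μ_{−s}(x^0)g_i(x)=e^sμ_{−s}(x^1)(1−g_i(x)). Hence

$$\frac{\Pr(A_0,U)}{\Pr(A_1,U)}\ge e^s\prod_{k\in U}(1-w_{ik}).\tag{6}$$

**The law of U given A_1.** Add a player k to U. This contributes a factor r, and possibly a factor g_k≤1. It does not increase any factor pĝ_j, and it multiplies each factor 1−pĝ_j by at most 1+rw_jk. Thus

$$\Pr(A_1,U\cup\{k\})\le R\,\Pr(A_1,U),\qquad R=re^a.$$

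By revealing its elements one at a time, we see that U given A_1 is dominated by an independent set of density R/(1+R). The right side of (6) is decreasing in U, so

$$\frac{\Pr(A_0)}{\Pr(A_1)}\ge e^s\prod_{k\neq i}\Big(1-\frac{Rw_{ik}}{1+R}\Big)\ge e^s\prod_{k\neq i}\frac1{1+Rw_{ik}}\ge e^{s-ae^a}=1.\qquad∎$$

**Corollary 7.** Write the Gibbs measure of a coordination game in ±1 spins as μ∝exp(ΣK_ijσ_iσ_j+Σb_iσ_i). If all b_i≥b>0, then for every player i,

$$|\pi(x_i=1)-\mu(x_i=1)|\le s/b,\qquad \pi(x_i=0)\le e^{s-2b}.$$

*Proof.* Let m(u) be the mean of σ_i when u is added to every field. The measures μ_{±s} correspond to u=±s/2.

For u≥−b, the Griffiths and GHS inequalities [10] say that m is nonnegative, increasing and concave. So m′(u)≤2/b for u≥−b/2. This gives the first bound when s≤b, and it is trivial otherwise.

When s≤2b, Griffiths' inequality gives m(−s/2)≥tanh(b−s/2), which implies the second bound. That bound too is trivial otherwise. ∎

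Thus, on graphs of degree Δ, the bias is O(pΔ/b) at every temperature when p≤1/(2Δ). For any fixed p<1, a risk-dominant convention prevails at low noise, uniformly in the size of the network.

## 6. Proof of Theorem 5

The *cost* of a step is the total payoff the selected players lose relative to their best responses to the old profile. Each transition probability has order e^{−β·cost}, with the least cost over admissible selections.

We use Young's theorem [20]. Take the recurrent classes of the zero-cost dynamics, and weight each ordered pair by the least cost of a path from the first class to the second. The stochastically stable classes are the roots of the minimum-weight spanning in-trees.

### Part (a)

We compare chains by stochastic ordering, as Okada and Tercieux do for sequential revision [14]. Define P⁺ as follows: from x, draw y∼P(x,·), move to y if y≤x, and move to x∨y otherwise. Since P is monotone and P(x,·)⪯P⁺(x,·), the stationary distributions satisfy π⪯π⁺.

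Every transition of P⁺ changes players in one direction only. Because J≥0, making those changes one at a time costs no more. By regularity, a single-player change has the same cost as in the sequential dynamics.

So P⁺ and the sequential dynamics have the same least path costs, and hence the same stochastically stable states. These are the maximizers of Φ, which form a lattice because Φ is supermodular. Thus π concentrates on profiles below the greatest maximizer. The lower bound is symmetric. ∎

### Part (b)

The following problem is PSPACE-complete [19]. Given an n-vertex graph and two maximum independent sets I and I′, can I be changed into I′ by exchanging one vertex at a time, keeping the set independent?

Use one player per vertex, and let x be the set of vertices playing 1. Add six control players a, b, u, v, f, d, where a and b are players 1 and 2. With B=20n, set

$$\begin{aligned}
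h_a&=-3+B(8u-9b),\qquad h_b=-3+B(8u-9a),\\
h_u&=B(8a+8b+16v+2f-12d-15),\\
h_v&=B(16u+14f-15),\\
h_f&=B(2u+14v+14d-15)-12|x\setminus I|,\\
h_d&=B(14f-12u-2)+1-2|I\setminus x|,\\
h_i&=6-20\,|\{j\in x:j\sim i\}|-12f\,\mathbf 1[i\notin I]+2d\,\mathbf 1[i\in I].
\end{aligned}$$

The couplings are symmetric and no field can vanish. Single best-response changes increase Φ, so the recurrent classes are exactly the Nash equilibria.

**Equilibria.** In an equilibrium, v=u and a+b≤1. If u=v=1, then in turn f=1, x=I, d=1 and h_u<0, a contradiction. So u=v=0, and then all control players play 0. The equilibria are therefore the maximal independent sets x, with all control players at 0.

**Paths of cost at most 6.** Consider such a path between equilibria, starting at x. While x is unchanged and u=v=f=d=0, switching on a or b costs at least 3. Removing a vertex from x costs 6. Every mistake by any other player costs more than 6.

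Suppose a vertex i is removed in this phase. That uses the whole budget. The control players stay at 0, and the path ends at an equilibrium containing x∖{i}.

Otherwise, reaching another equilibrium requires u to switch on. This requires a=b=1, which also uses the whole budget. From then on all moves are best responses, possibly simultaneous, and they obey the following.

- Until u=v=1, we have f=d=0 and the vertices do not change.
- Once u=v=1, both remain 1 until d switches on. Since the path ends in an equilibrium, d must then switch on.
- Until that happens, vertices outside I can only leave, and vertices of I join only when they have no neighbour in x. So x stays independent.
- Player d first switches on only when f=1 and I⊆x. Then x=I, and x never changes again.

So the path ends at x or at I. In particular, every path between distinct equilibria costs at least 6.

**Paths of cost exactly 6.** From any equilibrium, select a set containing a and b, and let only these two switch. Then select u, then v, and continue with single best responses until an equilibrium is reached. By the analysis above it is I.

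An exchange between maximum independent sets also costs 6: remove one vertex, then add the other.

Hence the in-tree that sends every equilibrium directly to I has all weights equal to 6, and is minimum. So I′ is stochastically stable iff it is reachable from I along edges of weight 6. From a maximum independent set, these edges are the exchanges and the return to I. Therefore I′ is stochastically stable iff I can be changed into I′. ∎
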